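\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\dg}{\mathrm d}

\title[Coexistence for trigonometric and Walsh series]{On the coexistence of convergence and divergence for trigonometric and Walsh--Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

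\begin{abstract}
Let $S_nf$ be the Fourier partial sums of an integrable function and let $\cN,\cM$ be two sets of indices. We determine when there is an $f\ge0$ such that, almost everywhere, $S_nf\to f$ along $\cN$ while $S_mf$ is unbounded along $\cM$. We do this for arbitrary index sets for the trigonometric system in one and two variables and for the Walsh system in one variable. In every dimension we do it for trigonometric sums over product sets, over nested rectangles and over balls of integer radii. In each case either such a function exists in every class $\varphi(L)$ with $\varphi(u)=o(u\log\log u)$, or convergence along $\cN$ forces convergence along $\cM$ for all $f\in L^1$. For cubic sums the criterion is different in dimensions one, two and three. The proofs use random Riesz products, Runge's theorem and arguments of Cantor--Lebesgue type.
\end{abstract}

\maketitle

\section{Introduction}

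Let $e_k(x)=e^{2\pi i k\cdot x}$, $k\in\Z^d$, be the trigonometric system on $\T^d=(\mathbb R/\Z)^d$. For $f\in L^1(\T^d)$ and a finite set $\Lambda\subset\Z^d$ put
\[
S_\Lambda f=\sum_{k\in\Lambda}\hat f(k)e_k .
\]
For $n\in\N^d$ let $\Lambda_n=\{k\colon |k_i|\le n_i\text{ for all }i\}$, let $S_n=S_{\Lambda_n}$ be the rectangular partial sum, and let $|n|=\min_in_i$.

Already for $d=1$ these sums may diverge almost everywhere, by Kolmogorov's example \cite{Kol}, and Gosselin \cite{Gos} showed that this can happen along any prescribed subsequence. On the other hand, for $d=1$ they converge in measure, so every function has a good subsequence of its own. Hirayama and Karagulyan \cite{HK} asked how the good and the bad subsequences of one function can be situated relative to each other.

\begin{question*}
For which $\cN,\cM\subset\N^d$ is there a non-negative $f\in L^1$ such that, for almost every $x$,
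\begin{equation}\label{coex}
\lim_{\substack{|n|\to\infty\\ n\in\cN}}S_nf(x)=f(x)
\quad\text{and}\quad
\limsup_{\substack{|m|\to\infty\\ m\in\cM}}|S_mf(x)|=\infty\,?
\end{equation}
\end{question*}

They treated the double Haar system with product sets of indices, and left the problem open for the trigonometric system, the Walsh system and spherical summation. This paper is about these three cases. We always assume that $|m|$ is unbounded on $\cM$. The set $\cN$ may be empty; if $|n|$ is bounded on $\cN$, the first condition in \eqref{coex} is void. Our answers take the form of an alternative between two properties.

\begin{definition}\label{def}
The pair $(\cN,\cM)$ is \emph{separable} if for every non-decreasing $\varphi\colon[0,\infty)\to[0,\infty)$ with $\varphi(u)=o(u\log\log u)$ as $u\to\infty$ there is a non-negative $f\in L^1$ that satisfies $\int\varphi(f)<\infty$ and \eqref{coex}. The pair is \emph{rigid} if, for every $f\in L^1$, almost everywhere convergence of $S_nf$ to $f$ along $\cN$ implies the same along $\cM$.
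\end{definition}

Thus the Question has a positive answer for a separable pair and a negative one for a rigid pair. In one variable the Riemann--Lebesgue lemma is the only obstruction.

\begin{theorem}\label{thm1}
Let $d=1$. The pair $(\cN,\cM)$ is separable if and only if
\[
\sup_{m\in\cM}\dist(m,\cN)=\infty .
\]
Otherwise it is rigid.
\end{theorem}

In several variables what matters is whether $\cN$ surrounds the points of $\cM$. Write $\|k\|=\max_i|k_i|$. Let $\gamma(m)\in[0,\infty]$ be the least $r$ such that each of the $2d$ closed half-spaces $\{n\colon \pm(n_i-m_i)\ge0\}$ contains a point $n\in\cN$ with $\|n-m\|\le r$. Define $\Gamma(m)\ge\gamma(m)$ in the same way with the $2^d$ closed orthants with vertex $m$. Put
\[
\gamma^*=\limsup_{|m|\to\infty,\ m\in\cM}\gamma(m),\qquad
\Gamma^*=\limsup_{|m|\to\infty,\ m\in\cM}\Gamma(m).
\]

\begin{theorem}\label{thm2}
Let $d\ge2$ and $\cN,\cM\subset\N^d$. The pair $(\cN,\cM)$ is separable if $\gamma^*=\infty$ and rigid if $\Gamma^*<\infty$. Moreover:
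\begin{enumerate}
\item[1)] If $d=2$, or if $\cN=\cN_1\times\dots\times\cN_d$, then the pair is separable if and only if $\gamma^*=\infty$. Otherwise it is rigid.
\item[2)] If $d\ge3$ and the rectangles $\Lambda_n$, $n\in\cN\cup\cM$, are totally ordered by inclusion, then the pair is separable if and only if $\Gamma^*=\infty$. Otherwise it is rigid.
\end{enumerate}
\end{theorem}

Call a maximal interval of integers in $\N\setminus\cN$ a \emph{gap} of $\cN\subset\N$. Computing $\gamma$ and $\Gamma$ for Cartesian powers and for subsets of the diagonal gives the following.

\begin{corollary}
Let $\cN,\cM\subset\N$ be infinite.
\begin{enumerate}
\item[1)] For $d\ge2$ the pair $(\cN^d,\cM^d)$ is separable if and only if $\cM$ meets arbitrarily long gaps of $\cN$. The same criterion holds for the square sums $S_{(n,n)}$ on $\T^2$.
\item[2)] For the cubic sums $S_{(n,\dots,n)}$ on $\T^d$, $d\ge3$, the pair $(\cN,\cM)$ is separable if and only if $\cM\setminus\cN$ is infinite.
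\end{enumerate}
In the remaining cases the pairs are rigid.
\end{corollary}

For instance, if the square sums of even order of $f\in L^1(\T^2)$ converge to $f$ almost everywhere, then so do all its square sums. On $\T^3$ the cubic sums of even order may converge almost everywhere while those of odd order diverge almost everywhere.

We now turn to the spherical sums, taken over the Euclidean balls $\{\|k\|_2\le R\}$. Here $\cN$ and $\cM$ are sets of radii.

\begin{theorem}\label{thm3}
Let $d\ge2$.
\begin{enumerate}
\item[1)] A pair $\cN,\cM\subset(0,\infty)$ is separable for the spherical sums if
\[
\limsup_{m\to\infty,\ m\in\cM}\sqrt m\,\dist(m,\cN)=\infty.
\]
In particular, a pair of sets of integers is separable if and only if $\cM\setminus\cN$ is infinite. Otherwise it is rigid.
\item[2)] For every infinite $\cM\subset\N$ there is a non-negative $f\in L^1(\T^d)$ whose spherical sums converge to $f$ almost everywhere as $R\to\infty$ through all real numbers, and whose cubic sums are unbounded along $\cM$ almost everywhere.
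\end{enumerate}
\end{theorem}

Finally, consider the Walsh--Paley system on $[0,1)$ (see Appendix \ref{app}). A \emph{dyadic block of level $j$} is a set of integers of the form $[q2^j,(q+1)2^j)$. Let $V_j(m)$ be the number of changes between consecutive digits among the lowest $j$ binary digits of $m$. Call a block $\omega$ of level $j$ \emph{$K$-free} if it is disjoint from $\cN$ and contains some $m\in\cM$ with $V_j(m)\ge K$. Put
\[
W(K)=\sup_{j\ge0}\#\{\text{blocks of level $j$ that contain a $K$-free block}\}.
\]

\begin{theorem}\label{thm4}
For the Walsh--Fourier partial sums, a pair $\cN,\cM\subset\N$ is separable if and only if $W(K)=\infty$ for every $K\in\N$. Otherwise it is rigid.
\end{theorem}

Gosselin's theorem was sharpened by Totik \cite{Tot} and Konyagin \cite{K05}. In \cite{K05} divergence at every point along a prescribed sequence is obtained in the classes $\varphi(L)$ of Definition \ref{def}. The case $\cN=\emptyset$ of Theorem \ref{thm1} is the almost everywhere form of that result. Di Plinio \cite{DP} proved that lacunary trigonometric and Walsh sums converge almost everywhere in $L\log\log L\log\log\log\log L$. So the integrability in Theorems \ref{thm1} and \ref{thm4} is optimal up to the last factor. For divergent subsequences of multiple series see \cite{K25}.

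In \cite{K06} Konyagin asked along which sequences the Walsh sums of all integrable functions converge almost everywhere. After the work of Goginava and Oniani \cite{GO}, this was recently solved by Weisz, Xie and Yang \cite{WXY}. Their criterion is the case $\cN=\emptyset$ of Theorem \ref{thm4}.

In the works just mentioned no second sequence is prescribed along which the series has to converge. The results of that kind known to us concern Haar series and the differentiation of integrals, see \cite{KKS,HK}. We leave open the pairs with $\gamma^*<\infty=\Gamma^*$ in dimensions $d\ge3$ outside the nested case, the pairs of real radii not covered by Theorem \ref{thm3}, and multiple Walsh series.

Let us outline the proofs. We start from a small polynomial that has one large partial sum. We move its spectrum to many points of $\cM$, translate the copies at random and form their Riesz product. Products of modulated polynomials and random translations are familiar in divergence problems, see \cite{St,GO,WXY}. Our task is to control \emph{all} partial sums of the product. Lemma \ref{lem:prod} shows that, up to a martingale error, every partial sum sees only one term of the expanded product. The terms of order two and higher are too small to matter, and those of order one are placed so that the sums along $\cN$ do not detect them. In several variables this placement is possible even when $\cN$ comes close to $\cM$, with the help of Runge's theorem. Rigidity comes from an interpolation formula for $S_m$ in the trigonometric case, and from a localization argument in the Walsh case.

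\subsection{Notations}

The measure of a set is $|\cdot|$, the number of its elements is $\#$, and $\dist(m,\emptyset)=\infty$. The letter $C$ denotes constants that depend at most on $d$. For a trigonometric polynomial $h$ let $\|h\|_A=\sum_k|\hat h(k)|$. If $h$ has one variable and $t\in\Z$, we write $h^{[t]}=\sum_{k\le t}\hat h(k)e_k$.

A non-empty finite set $\Lambda\subset\Z^d$ is \emph{solid} if $k\in\Lambda$ and $|k_i'|\le|k_i|$ for all $i$ imply $k'\in\Lambda$. The rectangles $\Lambda_n$ and the balls are solid. Let $\rho(\Lambda)$ be the largest integer $r$ with $\{\|k\|\le r\}\subset\Lambda$. Definition \ref{def} extends to two families $\cA,\cB$ of solid sets, the limits being taken as $\rho\to\infty$.

\section{Auxiliary constructions: three polynomials and a Riesz product}

The first polynomial is Fej\'er's. For $L\in\N$ put
\[
\ell=\sum_{k=1}^L\frac1k,\qquad \psi=\psi_L=\frac1\ell\sum_{1\le|k|\le L}\frac{e_k}{k},\qquad I_L=\Big[-\frac1{6L},\frac1{6L}\Big].
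\]
Recall that $|\sum_{k=1}^Lk^{-1}\sin kx|\le2$ for all $x$, and note that $\cos2\pi kx\ge1/2$ for $x\in I_L$, $1\le k\le L$. Hence
\begin{equation}\label{psi}
\|\psi\|_A=2,\qquad \|\psi\|_\infty\le4/\ell,\qquad |\psi^{[0]}|\ge1/2\ \text{ on }I_L .
\end{equation}

\begin{lemma}\label{lem:runge}
For $\eta\in(0,1/2)$ there are $D\in\N$, polynomials $u^+,u^-$ on $\T$ and a set $E\subset\T$ with $|E|=\eta$ such that, outside $E$,
\[
|(u^\pm)^{[0]}|\ge1/2\qquad\text{and}\qquad |(u^\pm)^{[t]}|\le\eta\quad\text{whenever }\pm t\notin[0,D].
\]
\end{lemma}

\begin{proof}
Let $E=(-\eta/2,\eta/2)$. By Runge's theorem there is an algebraic polynomial $h$ with $|1-zh(z)|\le\eta$ on the arc $\{e_1(x)\colon x\notin E\}$. Then $q=1-e_1h(e_1)$ has spectrum in some interval $[0,D]$, $\hat q(0)=1$, and $|q|\le\eta$ outside $E$. Put $u^+=q$ and $u^-=e_1\bar q$. We have $(u^+)^{[0]}=1$ and $(u^-)^{[0]}=e_1(\bar q-1)$. If $\pm t\notin[0,D]$, then $(u^\pm)^{[t]}$ equals $0$ or $u^\pm$.
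\end{proof}

The next standard fact will serve as our Cantor--Lebesgue lemma.

\begin{lemma}\label{lem:sparse}
If a polynomial $h$ on a torus has at most $N$ non-zero coefficients, then $|h|\ge\|h\|_A/\sqrt{2N}$ on a set of measure at least $1/(2N)$.
\end{lemma}

\begin{proof}
We may assume that $\|h\|_A=1$. Then $|h|\le1$, and so $1/N\le\|h\|_2^2\le1/(2N)+|\{|h|^2\ge1/(2N)\}|$.
\end{proof}

\subsection{A Riesz product}\label{sec:riesz}

Let $g_1,\dots,g_J$ be polynomials on $\T^d$ with $\|g_j\|_\infty\le\delta\le1/4$. Assume that the spectrum of $g_j$ lies in $v_j+[-D,D]^d$, where $v_j\in\N^d$ and
\begin{equation}\label{lac}
|v_j|>2JD+2\sum_{i<j}\|v_i\|,\qquad j=1,\dots,J.
\end{equation}
For $0\le j\le J$ define
\[
P_j=\prod_{i\le j}(1+g_i+\bar g_i),\qquad P_j^-=\sum_{i\le j}\bar g_iP_{i-1},
\]
and put $P=P_J$ and $H=\max_j\max(P_j,|P_j^-|)$. Note that $0\le P\le2^J$ and $H\ge P_0=1$. For $\sigma\in\{-1,0,1\}^J$ let
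\[
g^\sigma=\prod_jg_j^{(\sigma_j)},\qquad\text{where }g^{(1)}=g,\ g^{(0)}=1,\ g^{(-1)}=\bar g .
\]
Then $P=\sum_\sigma g^\sigma$. The \emph{order} of $\sigma$ is the number of its non-zero entries.

\begin{lemma}\label{lem:prod}
We have $\int P=1$. For every solid set $\Lambda$ there is $\sigma$ such that
\begin{equation}\label{oneterm}
|S_\Lambda P-2\Re S_\Lambda g^\sigma|\le3H ,
\end{equation}
and $g^\sigma$ is one of the $g_j$ if $\sigma$ has order one. If $S_\Lambda g_j$ is different from both $0$ and $g_j$, then one can take $g^\sigma=g_j$.
\end{lemma}

\begin{proof}
The spectrum of $g^\sigma$ lies in $Q_\sigma=(\sum_j\sigma_jv_j+[-JD,JD]^d)\cap\Z^d$. Write $\tau<\sigma$ if $\tau_i<\sigma_i$ at the largest index $i$ where they differ. In that case \eqref{lac} gives $k_l'<k_l$ for all $k'\in Q_\tau$, $k\in Q_\sigma$ and $l=1,\dots,d$. So the sets $Q_\sigma$ are disjoint and $\int P=1$. If $-\sigma<\tau<\sigma$, the same inequality for $\tau$ and $-\tau$ gives $|k_l'|<k_l$. Thus a solid set that meets $Q_\sigma$ contains $Q_\tau$ for all such $\tau$.

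Let $\sigma$ be the largest element for which $\Lambda$ meets $Q_\sigma$. Then $\sigma\ge0$. If $S_\Lambda g_j\notin\{0,g_j\}$, then $\Lambda$ meets the set $Q$ belonging to $g_j$ without containing it, and hence $\sigma$ is the $j$-th unit vector. If $\sigma=0$, then $S_\Lambda P=1$ and \eqref{oneterm} is clear. Otherwise, as $\Lambda$ is symmetric,
\[
S_\Lambda P=2\Re S_\Lambda g^\sigma+\Sigma,\qquad \Sigma=\sum_{-\sigma<\tau<\sigma}g^\tau .
\]

Let $j_1>\dots>j_s$ be the indices with $\sigma_j\ne0$, so that $\sigma_{j_1}=1$, and put $j_{s+1}=0$. The $\tau$ that vanish at all indices $\ge j_1$ contribute $P_{j_1-1}$ to $\Sigma$. The rest of $\Sigma$ is twice the real part of the sum over those $\tau<\sigma$ that agree with $\sigma$ at all indices $\ge j_1$. We group these $\tau$ by the largest index $i$ with $\tau_i\ne\sigma_i$. Put $\pi_a=\prod_{c\le a}g_{j_c}^{(\sigma_{j_c})}$. An index with $j_{a+1}<i<j_a$ contributes $\pi_a\bar g_iP_{i-1}$. The index $i=j_{a+1}\ge1$ contributes $\pi_a(1+\bar g_i)P_{i-1}$ if $\sigma_i=1$, and nothing if $\sigma_i=-1$. So the indices in $[j_{a+1},j_a)$ together contribute $\pi_a$ times one of
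\[
P^-_{j_a-1}-P^-_{j_{a+1}},\qquad P^-_{j_a-1}-P^-_{j_{a+1}-1}+P_{j_{a+1}-1}.
\]
Since $|\pi_a|\le4^{-a}$, we get $|\Sigma|\le H+6H\sum_{a\ge1}4^{-a}=3H$.
\end{proof}

\begin{lemma}\label{lem:mart}
Let $g_j=\zeta_jh_j$, where the $h_j$ are fixed and the $\zeta_j$ are independent and uniformly distributed on the unit circle. Then $\mathbb P(H(x)>\mu)\le2/\mu$ for every $x$ and every $\mu\ge1$.
\end{lemma}

\begin{proof}
At a fixed point both $(P_j)$ and $(P_j^-)$ are martingales. The first is non-negative with mean one, so $\mathbb P(\max_jP_j>\mu)\le1/\mu$. Let $\tau$ be the first $j$ with $P_j>\mu$, or $J$ if there is none. Then $P_\tau\le2\mu$. The conditional variance of $P_j-P_{j-1}$ is $2|h_j|^2P_{j-1}^2=2|P_j^--P_{j-1}^-|^2$. Hence $\mathbb E|P_\tau^-|^2\le\frac12\mathbb EP_\tau^2\le\mu$, and Doob's inequality gives $\mathbb P(\max_{j\le\tau}|P_j^-|>\mu)\le1/\mu$.
\end{proof}

\section{Main Proposition}

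The following Proposition reduces separability to a property of one polynomial. Let $d=a+b$ with $a\ge0$, $b\ge1$, and write $x=(x',x'')\in\T^a\times\T^b$. When $a=0$ we take $u=1$ and $E=\emptyset$ below.

\begin{proposition}\label{prop:main}
Let $\cA,\cB$ be families of solid sets. Suppose that for every $\eta\in(0,1/2)$ there are a polynomial $u$ on $\T^a$ and a set $E\subset\T^a$, $|E|\le\eta$, with the following property. For all sufficiently large $L$ and all $T$ there are $v\in\N^d$ with $|v|\ge T$ and $B\in\cB$ such that the polynomial $p(x)=u(x')\prod_{i=1}^b\psi_L(x_i'')$ satisfies
\begin{align}
|S_{B-v}p|&\ge2^{-d}\quad\text{on }E^c\times I_L^b,\label{big}\\
|S_{A-v}p|&\le\eta\quad\text{on }E^c\times\T^b,\text{ for all }A\in\cA.\label{small}
\end{align}
Then the pair $(\cA,\cB)$ is separable.
\end{proposition}

\subsection{From polynomials to a function}

Fix $\varphi$ as in Definition \ref{def}. Put $\theta(t)=1+\sup_{1\le s\le t}\varphi(s)/s$ for $t\ge1$ and $\theta(t)=1$ for $t<1$. Then $\theta$ is non-decreasing, $\theta(t)=o(\log\log t)$, and $\varphi(t)\le\varphi(1)+t\theta(t)$. The next lemma also holds for the Walsh system, with the same proof, for families of sets $[0,n)$ and with $\rho([0,n))=n$.

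\begin{lemma}\label{lem:glue}
Suppose that for all $\varepsilon,T>0$ there are a polynomial $F\ge0$ and a finite family $\cB'\subset\cB$, with $\rho(B)\ge T$ for $B\in\cB'$, such that
\begin{equation}\label{norm}
\|F\|_1\,\theta(\|F\|_\infty)\le\varepsilon
\end{equation}
and, outside a set of measure $\varepsilon$,
\begin{equation}\label{block}
\sup_{A\in\cA}|S_AF|\le\varepsilon,\qquad\max_{B\in\cB'}|S_BF|\ge1/\varepsilon .
\end{equation}
Then there is a non-negative $f\in L^1$ with $\int\varphi(f)<\infty$ whose sums converge to $f$ along $\cA$ and are unbounded along $\cB$, almost everywhere.
\end{lemma}

\begin{proof}
Choose $F_k,\cB_k$ inductively, with parameters $\varepsilon_k\le4^{-k}$ and $T_k\ge k$, so that for $l<k$
\[
\varepsilon_k\,\#B\le1\quad(B\in\cB_l),\qquad S_BF_l=F_l\quad(B\in\cB_k).
\]
Let $f=\sum_{k\ge1}2^{-k}F_k$. By \eqref{norm} we have $\sum_k\|F_k\|_1<\infty$. So $f\in L^1$, and $F_k\to0$ almost everywhere. Therefore $f\le\max_kF_k$ and $f\theta(f)\le\sum_kF_k\theta(F_k)$ almost everywhere, which gives $\int\varphi(f)<\infty$.

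By the Borel--Cantelli lemma, almost every $x$ satisfies \eqref{block} for all large $k$. For such $x$ the series $S_Af(x)=\sum_k2^{-k}S_AF_k(x)$ converges uniformly in $A\in\cA$. Its $k$-th term equals $2^{-k}F_k(x)$ once $\rho(A)$ is large, so $S_Af(x)\to f(x)$. Also, for large $k$ and a suitable $B\in\cB_k$,
\[
|S_Bf(x)|\ge2^{-k}|S_BF_k(x)|-f(x)-\sum_{l>k}2^{-l}\,\#B\,\|F_l\|_1\ge2^k-f(x)-1.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

We verify the hypothesis of Lemma \ref{lem:glue}. Given $\varepsilon$ and $T$, we first fix a small $\eta$, together with $u$ and $E$, and then take $L$ large.

Expand a polynomial in its first $d-1$ variables,
\[
h(x)=\sum_{k\in\Z^{d-1}}h_k(x_d)e_k(x_1,\dots,x_{d-1}),
\]
and put $\|h\|_*=\sum_k\|h_k\|_\infty$. This norm is submultiplicative and dominates $\|h\|_\infty$. It is invariant under translation, modulation and conjugation. By \eqref{psi} we have $\|p\|_*\le U/\ell$, where $U=1+2^{b+1}\|u\|_A$ does not depend on $L$. Set
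\[
\kappa=\frac{\eta}{4U^2},\qquad\delta=\kappa U\le\frac14,\qquad\lambda=\kappa\ell,\qquad J=L^{b+1}.
\]
Then $\delta^2\ell\le\eta\lambda$, and $\lambda\to\infty$ as $L\to\infty$. We assume that $\eta\lambda\ge1$ and $2^{-d}\lambda>\delta$.

Let $p$ have spectrum in $[-D,D]^d$. Choose pairs $(v_j,B_j)$, $j=1,\dots,J$, that satisfy \eqref{big}, \eqref{small}, \eqref{lac} and $|v_j|\ge T+D+1$. By \eqref{big} the solid set $B_j$ meets $v_j+[-D,D]^d$, so $\rho(B_j)\ge T$. Let $y_j\in\T^b$ and $\zeta_j$, $|\zeta_j|=1$, be independent and uniformly distributed. Define
\[
g_j(x)=\lambda\zeta_j\,e_{v_j}(x)\,p(x',x''-y_j),
\]
and let $P$ and $H$ be as in Section \ref{sec:riesz}. We have $\|g_j\|_*\le\delta$ and
\begin{equation}\label{first}
S_\Lambda g_j(x)=\lambda\zeta_j\,e_{v_j}(x)\,(S_{\Lambda-v_j}p)(x',x''-y_j).
\end{equation}

Suppose that $\sigma$ has order $s\ge2$. The frequencies of $g^\sigma$ in the last variable lie in an interval of length $2sL$, and a solid set meets each line parallel to the last axis in an interval. The bound for the Lebesgue constants therefore gives, for every solid $\Lambda$,
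\[
\|S_\Lambda g^\sigma\|_\infty\le C\log(2sL+2)\|g^\sigma\|_*\le Cs\ell\delta^s\le C\delta^2\ell\le C\eta\lambda .
\]
For the terms of order one we use \eqref{small} and \eqref{first}. Lemma \ref{lem:prod} then gives
\begin{equation}\label{upper}
\sup_{A\in\cA}|S_AP(x)|\le3H(x)+C\eta\lambda\qquad(x'\notin E).
\end{equation}
By \eqref{big} and \eqref{first}, $\|S_{B_j}g_j\|_\infty>\delta\ge\|g_j\|_\infty$. So the last assertion of Lemma \ref{lem:prod} applies, and
\begin{equation}\label{lower}
|S_{B_j}P|\ge|2\Re S_{B_j}g_j|-3H .
\end{equation}

Call $x$ \emph{good} if $x'\notin E$, $H(x)\le\eta\lambda$, and $|2\Re S_{B_j}g_j(x)|\ge2^{-d}\lambda$ for some $j$. Fix $x$ with $x'\notin E$. We have $x''-y_j\in I_L^b$ with probability $(3L)^{-b}$. For any $z\ne0$ we have $|2\Re(\zeta_jz)|\ge|z|$ with probability $2/3$. By independence and Lemma \ref{lem:mart}, applied conditionally on the $y_j$, the probability that $x$ is not good is at most
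\[
\frac2{\eta\lambda}+\Big(1-\frac23(3L)^{-b}\Big)^{J}.
\]
This is less than $\eta$ for large $L$. By Fubini's theorem we can fix the $y_j$ and $\zeta_j$ so that the good points have measure at least $1-2\eta$.

Put $F=P/(\sqrt\eta\,\lambda)$. At the good points \eqref{upper} and \eqref{lower} give
\[
\sup_{A\in\cA}|S_AF|\le C\sqrt\eta,\qquad\max_j|S_{B_j}F|\ge\frac{2^{-d}-3\eta}{\sqrt\eta}.
\]
This implies \eqref{block} if $\eta$ was chosen small enough. Finally, $\log\log2^J\le(b+1)\ell$, so
\[
\|F\|_1\theta(\|F\|_\infty)\le\frac{\theta(2^J)}{\sqrt\eta\,\kappa\ell}\to0\qquad(L\to\infty).
\]
Hence \eqref{norm} holds for large $L$. \qed

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We apply Proposition \ref{prop:main} to $\cA=\{\Lambda_n\colon n\in\cN\}$ and $\cB=\{\Lambda_m\colon m\in\cM\}$, always with $v=m$ and $B=\Lambda_m$. If $p(x)=\prod_ih_i(x_i)$ and $|m|$ exceeds the degrees of the $h_i$, then
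\begin{equation}\label{tensor}
S_{\Lambda_n-m}\,p(x)=\prod_{i=1}^dh_i^{[n_i-m_i]}(x_i).
\end{equation}
In the constructions below each $h_i$ is one of $1,u^\pm,\psi$. So \eqref{big} follows at once from \eqref{psi} and Lemma \ref{lem:runge}, and only \eqref{small} has to be checked.

\begin{proof}[Proof of Theorem \ref{thm1}]
If the supremum is finite, the pair is rigid by the Riemann--Lebesgue lemma. If it is infinite, take $a=0$ and an arbitrarily large $m\in\cM$ with $\dist(m,\cN)>L$. For $n\in\cN$ the polynomial $\psi^{[n-m]}$ is $0$ or $\psi$. So \eqref{small} holds as soon as $4/\ell\le\eta$.
\end{proof}

The proof of Theorem \ref{thm2} has four parts.

\subsection{Separability when $\gamma^*=\infty$}\label{sec:half}

After permuting the coordinates we can fix a sign $\pm$ with the following property. For every $L$ there are $m\in\cM$ with arbitrarily large $|m|$ such that no $n\in\cN$ satisfies both $\|n-m\|\le L$ and $\pm(n_1-m_1)\ge0$. Take $a=1$, $b=d-1$, and let $u=u^\pm$, $E$ and $D$ be given by Lemma \ref{lem:runge} for the parameter $2^{-d}\eta$. Let $L\ge D$ and $n\in\cN$.

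If $|n_i-m_i|>L$ for some $i\ge2$, the $i$-th factor in \eqref{tensor} is $0$ or $\psi$. The product is then at most $2^{d}\|u\|_A/\ell$, which is less than $\eta$ for large $L$. Otherwise $\pm(n_1-m_1)\notin[0,D]$. Then the first factor is at most $2^{-d}\eta$ outside $E$, and each of the others is at most $2$. This proves \eqref{small}.

\subsection{Rigidity when $\Gamma^*<\infty$}\label{sec:orth}

Suppose that $S_nf\to f$ almost everywhere along $\cN$. Fix $r\in\N$ such that $\Gamma(m)\le r$ for all $m\in\cM$ with $|m|$ large. For such $m$ and each $\epsilon\in\{+,-\}^d$ choose $n^\epsilon\in\cN$ with $0\le\epsilon_i(n_i^\epsilon-m_i)\le r$ for all $i$. Let $n$ be one of these points.

The set $K_i=\{k\in\Z\colon m_i-r<|k|\le m_i+r\}$ has $N=4r$ elements. For $\xi_i=(\xi_{i,1},\dots,\xi_{i,N})\in\T^N$ consider
\[
\Delta_i(\xi_i)=\det\big(e_k(\xi_{i,l})\big)_{k\in K_i,\ 1\le l\le N}.
\]
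This is a polynomial on $\T^N$ with $N!$ non-zero coefficients, all equal to $\pm1$. By Lemma \ref{lem:sparse}, the set $\Xi_m$ of those $\xi=(\xi_1,\dots,\xi_d)$ for which all $|\Delta_i(\xi_i)|\ge1$ has measure at least $(2\cdot N!)^{-d}$.

Let $\xi\in\Xi_m$. Given a function $h$ on $\T$, take the polynomial with spectrum in $K_i$ that agrees with $h$ at the points $\xi_{i,l}$. Let $\Pi_i^+h$ be the part of this polynomial with frequencies $|k|\le m_i$, and let $\Pi_i^-h=h-\Pi_i^+h$. Then
\[
\Pi_i^+e_k=0\quad(m_i<|k|\le m_i+r),\qquad \Pi_i^-e_k=0\quad(m_i-r<|k|\le m_i).
\]
By Cramer's rule, $|\Pi_i^\pm h(t)|$ is at most a constant depending on $r$ times the maximum of $|h|$ on $\{t,\xi_{i,1},\dots,\xi_{i,N}\}$.

Put $\Pi^\epsilon=\Pi_1^{\epsilon_1}\otimes\dots\otimes\Pi_d^{\epsilon_d}$. If $k$ belongs to exactly one of $\Lambda_m$ and $\Lambda_{n^\epsilon}$, then $\min(m_i,n_i^\epsilon)<|k_i|\le\max(m_i,n_i^\epsilon)$ for some $i$, and so $\Pi^\epsilon e_k=0$. Thus $\Pi^\epsilon S_mf=\Pi^\epsilon S_{n^\epsilon}f$. Since $\sum_\epsilon\Pi^\epsilon$ is the identity,
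\[
S_mf-S_nf=\sum_\epsilon\Pi^\epsilon(S_{n^\epsilon}f-S_nf).
\]
Consequently, with $G(x,\xi)=\prod_i\{x_i,\xi_{i,1},\dots,\xi_{i,N}\}$,
\begin{equation}\label{interp}
|S_mf(x)-S_nf(x)|\le C_{r,d}\max_\epsilon\max_{y\in G(x,\xi)}|S_{n^\epsilon}f(y)-S_nf(y)|\qquad(\xi\in\Xi_m).
\end{equation}
By Fubini's theorem, for almost every $x$ the right-hand side tends to zero as $|m|\to\infty$ for almost every $\xi\in\T^{Nd}$, and hence in measure with respect to $\xi$. As $|\Xi_m|$ is bounded from below, the left-hand side tends to zero. So $S_mf(x)\to f(x)$.

\subsection{Proof of 1)}

If $\cN$ is a product, then $\gamma=\Gamma$ and nothing remains to be proved. Let $d=2$, and let $\gamma(m)\le r$ for all $m\in\cM$ with $|m|$ large. Suppose that $S_nf\to f$ almost everywhere along $\cN$. We write the points of $\T^2$ as $(x,y)$, and all limits are taken as $|m|\to\infty$.

For $\|n-m\|\le r$ put $\chi_i=\mathbf 1_{[-n_i,n_i]}-\mathbf 1_{[-m_i,m_i]}$. Then
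\[
S_nf-S_mf=X_n+Y_n+Z_n,
\]
where the three terms are obtained by multiplying $\hat f(k,l)$ by
\[
\chi_1(k)\mathbf 1_{[-m_2,m_2]}(l),\qquad\mathbf 1_{[-m_1,m_1]}(k)\chi_2(l),\qquad\chi_1(k)\chi_2(l),
\]
respectively. By the Riemann--Lebesgue lemma, $Z_n\to0$ uniformly. Let $f_l(x)=\int f(x,y)e_{-l}(y)\,dy$, so that $\|f_l\|_1\to0$ as $|l|\to\infty$. We have
\[
|Y_n(x,y)|\le\sum_{||l|-m_2|\le r}|S_{m_1}f_l(x)|.
\]
By Kolmogorov's inequality $|\{|S_Ng|>t\}|\le C\|g\|_1/t$ on $\T$ (see \cite{Z}), the right-hand side tends to zero in measure with respect to $x$.

Fix a point $n=n(m)\in\cN$ with $\|n-m\|\le r$. Since $\gamma(m)\le r$, there is $n'\in\cN$ with $\|n'-m\|\le r$ such that $m_1$ lies between $n_1$ and $n_1'$. For almost every $y$ we have $(S_nf-S_{n'}f)(\cdot,y)\to0$ almost everywhere. By the above, $(X_n-X_{n'})(\cdot,y)\to0$ in measure. This polynomial has at most $4r$ terms, so its norm $\|\cdot\|_A$ tends to zero by Lemma \ref{lem:sparse}. The spectra of $X_n(\cdot,y)$ and $X_{n'}(\cdot,y)$ are disjoint, and hence $X_n\to0$ almost everywhere. Interchanging the variables we get $Y_n\to0$ almost everywhere. Thus $S_mf-S_nf\to0$ almost everywhere, and the pair is rigid.

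\subsection{Proof of 2)}

By Section \ref{sec:orth} we may assume that $\Gamma^*=\infty$, and we have to prove separability. For $m\in\cM\setminus\cN$ let $A^-(m)$ be the set of all $i$ such that $n_i<m_i$ for every $n\in\cN$ with $\Lambda_n\subset\Lambda_m$. Let $A^+(m)$ be the set of all $i$ such that $n_i>m_i$ for every $n\in\cN$ with $\Lambda_n\supset\Lambda_m$. Both sets are non-empty, because the rectangles are nested.

Suppose first that $A^-(m)=A^+(m)$ is a single index $i$ whenever $|m|$ is large. Then the two neighbours $n^\pm\in\cN$ of $m$ in the chain exist and differ from $m$ only in the $i$-th coordinate. So $\gamma(m)=\Gamma(m)=\max_\pm|n_i^\pm-m_i|$. As $\Gamma$ vanishes on $\cN$, we get $\gamma^*=\infty$, and Section \ref{sec:half} applies.

Otherwise, after permuting the coordinates, there are $m\in\cM$ with arbitrarily large $|m|$ such that $1\in A^-(m)$ and $2\in A^+(m)$. Every $n\in\cN$ then satisfies $n_1<m_1$ or $n_2>m_2$. Take $a=d-1$, $b=1$ and
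\[
p(x)=u^-(x_2)\,\psi(x_d),
\]
where $u^-$ is given by Lemma \ref{lem:runge} for the parameter $\eta/2$. Here we use that $d\ge3$. If $n_1<m_1$, the first factor in \eqref{tensor} is $1^{[n_1-m_1]}=0$. If $n_2>m_2$, the product is at most $\eta$ whenever $x_2$ is outside the exceptional set of the lemma. This proves \eqref{small} and completes the proof of Theorem \ref{thm2}. \qed

\section{Proof of Theorem \ref{thm3}}

It is enough to consider $d=2$. Indeed, the spherical and cubic sums of a function that depends only on $x_1,x_2$ are its circular and square sums.

For 1) take $a=b=1$, $u=1$ and $E=\emptyset$, so that $p(x)=\psi(x_2)$. Choose an arbitrarily large $m\in\cM$ with $\sqrt m\dist(m,\cN)>5(L+1)$, and put
\[
v_1=\lfloor m\rfloor-1,\qquad s=\sqrt{m^2-v_1^2}\in[\sqrt m,2\sqrt m],\qquad v_2=\lfloor s\rfloor .
\]
Let $B$ be the disc of radius $m$, and assume that $\sqrt m>L$. For $|t|\le L$ the point $k=(v_1,v_2+t)$ lies in $B$ if and only if $t\le0$. Hence $S_{B-v}p=\psi^{[0]}(x_2)$, which gives \eqref{big}. Furthermore,
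\[
\big|\|k\|_2-m\big|\le\frac{|(v_2+t)^2-s^2|}{m}\le\frac{(L+1)(2s+L)}m\le\frac{5(L+1)}{\sqrt m}.
\]
So a disc $A$ with radius in $\cN$ contains either all of these points or none of them. Then $|S_{A-v}p|\le4/\ell$, which gives \eqref{small}. For sets of integers the condition holds whenever $\cM\setminus\cN$ is infinite, and if $\cM\setminus\cN$ is finite the pair is trivially rigid.

For 2) let $\cA$ consist of all discs centred at the origin and $\cB$ of the squares $\Lambda_{(m,m)}$, $m\in\cM$. Take $a=0$, $b=2$, $v=(m,m)$ and $B=\Lambda_v$ with $m>L^2$. Then \eqref{big} follows from \eqref{tensor}. For $\|k\|\le L$ we have
\[
\|v+k\|_2^2=2m^2+2m(k_1+k_2)+\|k\|_2^2,\qquad 0\le\|k\|_2^2<2m .
\]
So within $[-L,L]^2$ the set $A-v$ consists of a half-plane $\{k_1+k_2<t\}$ and a part of the line $\{k_1+k_2=t\}$. The half-plane contributes to $S_{A-v}p(x)$ the value $h^{[t-1]}(0)$, where $h(s)=\psi(x_1+s)\psi(x_2+s)$. This is at most $C\ell\|\psi\|_\infty^2$. By the Cauchy--Schwarz inequality the line contributes at most $\|\psi\|_2^2$. Thus $|S_{A-v}p|\le C/\ell$, and \eqref{small} holds for large $L$. \qed

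\section{Proof of Theorem \ref{thm4}}

In this section all sums are Walsh sums, and we use the notation of Appendix \ref{app}. In particular $\omega_j(n)$ is the block of level $j$ containing $n$, and $[n]_j$ is its least element.

\subsection{Rigidity}

The main point is that convergence along $\cN$ controls all the truncations $[n]_j$ of the elements of $\cN$.

\begin{lemma}\label{lem:trunc}
If $h\in L^1$ and $S_nh\to h$ almost everywhere along an infinite set $\cN$, then
\[
\limsup_{n\to\infty,\ n\in\cN}\ \sup_{j\ge0}|S_{[n]_j}h|\le C\,Mh\qquad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
Assume that $h\ne0$ and fix $\varepsilon>0$. Let $O_T$ be the set where $|S_nh-h|>\varepsilon$ for some $n\in\cN$, $n\ge T$. Then $|O_T|\to0$. By the weak type of $M$, for almost every $x$ there is $T$ such that $x\notin O_T$ and $M\mathbf 1_{O_T}(x)\le1/4$. We may also assume that $|h(x)|\le Mh(x)<\infty$.

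Let $n\in\cN$, $n\ge T$, and let $I\ni x$ be the dyadic interval of length $2^{-j}$. By Proposition \ref{walsh}-3), $S_{[n]_j}h=S_{[n]_j}(h\mathbf 1_I)$ on $I$. Let $C_1$ be the weak type constant of the partial sums. Each of the sets
\[
O_T,\qquad\{|h|>4Mh(x)\},\qquad\{|S_{[n]_j}h|>4C_1Mh(x)\}
\]
occupies at most a quarter of $I$, so some $y\in I$ avoids all three. The function $S_nh-S_{[n]_j}h$ has spectrum in $\omega_j(n)$, and hence its modulus is constant on $I$. Evaluating it at $y$ we get
\[
|S_nh(x)-S_{[n]_j}h(x)|\le\varepsilon+(4+4C_1)Mh(x).
\]
Since $|S_nh(x)|\le Mh(x)+\varepsilon$ and $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

Now suppose that $W=W(K)<\infty$. For $m\in\cM$ let $j(m)$ be the least $j$ such that $V_j(m)=K$ or $2^j>m$, and put $m'=[m]_{j(m)}$. By Proposition \ref{walsh}-2),
\begin{equation}\label{tail}
|S_mh-S_{m'}h|\le(K+2)Mh .
\end{equation}
If $m'\ne0$, then $m'\ge m/2$, and the block $\omega_{j(m)}(m)$ either meets $\cN$ or is $K$-free. Let $\cM_1$ and $\cM_2$ be the sets of $m$ with $m'\neq0$ for which the first and the second case occurs, respectively.

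The next lemma is essentially the positive half of the theorem in \cite{WXY}. For completeness we include the proof, which uses, as theirs does, the multi-frequency decomposition of \cite{NOT}.

\begin{lemma}\label{lem:cz}
The operator $h\mapsto\sup_{m\in\cM_2}|S_{m'}h|$ is of weak type $(1,1)$.
\end{lemma}

\begin{proof}
Let $t>\|h\|_1$, and consider the maximal dyadic intervals $I$ on which the average of $|h|$ exceeds $t$. These averages are at most $2t$, and the union $O$ of the intervals has measure at most $\|h\|_1/t$. Let $\Omega_j$ be the family of blocks of level $j$ that contain a $K$-free block. For $|I|=2^{-j}$ put
\[
g_I=\sum_{\omega\in\Omega_j}S_\omega(h\mathbf 1_I),\qquad b_I=h\mathbf 1_I-g_I .
\]
Both functions are supported in $I$, $|g_I|\le2Wt$, and $S_\omega b_I=0$ for $\omega\in\Omega_j$.

Let $m\in\cM_2$. If $j\le j(m)$, then $[m']_j=m'$. If $j>j(m)$, then $\omega_j(m')\in\Omega_j$. In both cases $S_{m'}b_I=S_{[m']_j}b_I$, and this function is supported in $I$. So outside $O$ we have $S_{m'}h=S_{m'}g$, where $g=h\mathbf 1_{O^c}+\sum_Ig_I$. Since $\|g\|_2^2\le(1+4W^2)t\|h\|_1$, the $L^2$ bound in Proposition \ref{walsh}-5) and Chebyshev's inequality finish the proof.
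\end{proof}

Let $S_nf\to f$ almost everywhere along $\cN$, and put $h=f-E_Nf$. Then $S_nh\to h$ almost everywhere along $\cN$, and $S_mf-f=S_mh-h$ for $m\ge2^N$. For $m\in\cM_1$ we have $m'=[n]_{j(m)}$ for some $n\in\cN$ with $n\ge m/2$. Hence \eqref{tail} and Lemma \ref{lem:trunc} give, almost everywhere,
\[
\limsup_{m\to\infty,\ m\in\cM}|S_mf-f|\le(C+K)Mh+\sup_{m\in\cM_2}|S_{m'}h| .
\]
As $N\to\infty$ we have $\|h\|_1\to0$, so the right-hand side tends to zero in measure by Lemma \ref{lem:cz}. The pair is therefore rigid.

\subsection{Separability}

Suppose that $W(K)=\infty$ for all $K$. We verify the hypothesis of Lemma \ref{lem:glue}. Given $\varepsilon$ and $T$, we first fix a small $\delta\le1/2$ and then take $K$ large, with $\delta^2K\ge1$. Put $J=4^K$.

\emph{Step 1: the frequencies.} There are a level $j$ and $2^J$ numbers $m\in\cM$, $m\ge T$, in distinct blocks of level $j$, with the following property: for some $j_0=j_0(m)\le j$ the block $\omega_{j_0}(m)$ is disjoint from $\cN$ and $V_{j_0}(m)\ge K$. From these numbers we select $m_0,\dots,m_J$ so that the highest non-zero digit of $b_i=m_i\oplus m_0$ is at a position $t_i$, where
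\[
j\le t_1<\dots<t_J .
\]
To do so, for $i=J,\dots,1$ let $t_i$ be the highest position at which the remaining numbers do not all agree. Split them into two classes according to this digit, take $m_i$ from the smaller class, and keep the other class. At the end let $m_0$ be one of the numbers that are left.

\emph{Step 2: the factors.} Let $m$ be one of $m_1,\dots,m_J$. Choose positions $i_0<\dots<i_K<j_0(m)$ at which the digits $\mu_a=\dg_{i_a}(m)$ alternate. For signs $\alpha_0,\dots,\alpha_K$ put $\rho_a=\alpha_ar_{i_a}$ and
\[
k=\sum_{a=0}^K\mu_a\rho_a\prod_{c<a}(1+\rho_c),\qquad p=\delta\operatorname{sgn}k\quad(\operatorname{sgn}0=1).
\]
Let $1\le a\le K$. The set where $\rho_0=\dots=\rho_{a-1}=1$ and $\rho_a=-1$ has measure $2^{-a-1}$. On this set $|k|=|\sum_{c<a}\mu_c2^c-\mu_a2^a|\ge2^{a-1}$, because $\mu_{a-1}\ne\mu_a$. So $\|k\|_1\ge K/4$. By Proposition \ref{walsh}-2), on the set where all $\rho_a=1$ we have
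\begin{equation}\label{seed}
|S_m(w_mp)|=\Big|\sum_a\mu_a(E_{i_a+1}-E_{i_a})p\Big|=\int pk\ge\frac{\delta K}4 .
\end{equation}

Denote by $p_i$ the function so obtained for $m=m_i$, and let $G_i=w_{m_i}p_i$. Choose all the signs independently at random. A given point then lies in none of the $J$ sets in \eqref{seed} with probability $(1-2^{-K-1})^J$. So we can fix the signs in such a way that $\max_i|S_{m_i}G_i|\ge\delta K/4$ outside a set whose measure tends to zero as $K\to\infty$. The spectrum of $G_i$ lies in a block disjoint from $\cN$. Hence $S_nG_i$ is $0$ or $G_i$ for every $n\in\cN$.

\emph{Step 3: sums over whole blocks.} Define
\[
P=\prod_{i=1}^J(1+G_i),\qquad R_i^\pm=\prod_{l\le i}(1\pm w_{b_l}p_l),\qquad H=\sum_\pm\sum_{i=0}^JR_i^\pm .
\]
Since $G_l=w_{m_0}w_{b_l}p_l$,
\begin{equation}\label{split}
P=\tfrac12(1+w_{m_0})R_J^++\tfrac12(1-w_{m_0})R_J^- .
\end{equation}
The function $w_{b_i}p_i$ is $r_{t_i}$ times a function of modulus $\delta$. Both this function and $R_{i-1}^\pm$ depend only on $r_0,\dots,r_{t_i-1}$. Therefore $\int R_i^\pm=1$ and
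\[
\int(R_i^\pm)^{1/2}=\Big(\frac{\sqrt{1+\delta}+\sqrt{1-\delta}}2\Big)^i\le(1-\delta^2/8)^i .
\]
It follows that $\|P\|_1\le2$ and $\int H^{1/2}\le16/\delta^2$. Thus
\begin{equation}\label{Hsmall}
|\{H>\delta^2K\}|\le16\,\delta^{-3}K^{-1/2}.
\end{equation}

Fix the sign $\pm$ and let $\Phi_i=\sup|S_N(w_vR_i^\pm)|$, the supremum being over all $v\ge0$ and all multiples $N$ of $2^j$. Then $\Phi_0\le1$. In the decomposition
\[
w_vR_i^\pm=w_vR_{i-1}^\pm\pm p_i\,w_{v\oplus b_i}R_{i-1}^\pm
\]
the two terms have spectra in different blocks of level $t_i$. So on at least one of them $S_N$ acts as zero or as the identity. Moreover, $S_N$ commutes with multiplication by $p_i$, by Proposition \ref{walsh}-3). Hence $\Phi_i\le\Phi_{i-1}+R_{i-1}^\pm$. Summing over $i$ and using \eqref{split}, we get
\begin{equation}\label{whole}
|S_{[n]_j}P|\le2H\qquad\text{for every }n .
\end{equation}

\emph{Step 4: the last block.} Write $P=\sum_\sigma G^\sigma$, where $\sigma\subset\{1,\dots,J\}$ and $G^\sigma=\prod_{i\in\sigma}G_i$. The spectrum of $G^\sigma$ lies in $\omega_j(m_\sigma)$, where $m_\sigma=\bigoplus_{i\in\sigma}m_i$. So
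\[
S_nP=S_{[n]_j}P+\sum_{\sigma\colon m_\sigma\in\omega_j(n)}S_nG^\sigma .
\]
If $\sigma\ne\tau$ and $\#\sigma$, $\#\tau$ have the same parity, then $m_\sigma\oplus m_\tau=\bigoplus_{i\in\sigma\triangle\tau}b_i\ge2^j$. Thus the last sum has at most one term with $\#\sigma$ odd and at most one with $\#\sigma$ even. For $\#\sigma=s\ge2$, Proposition \ref{walsh}-4) gives
\[
|S_nG^\sigma|\le(s(K+1)+1)\delta^s\le6\delta^2K .
\]
The same final bound holds for $\sigma=\emptyset$, and also for $\#\sigma=1$ if $n\in\cN$. For $n=m_i$ the odd term is $S_{m_i}G_i$. Combining this with Step 2, \eqref{Hsmall} and \eqref{whole}, we find that
\[
\sup_{n\in\cN}|S_nP|\le14\delta^2K,\qquad\max_i|S_{m_i}P|\ge\frac{\delta K}4-8\delta^2K
\]
outside a set whose measure tends to zero as $K\to\infty$.

Put $F=P/(\delta^{3/2}K)$. Then \eqref{block} holds if $\delta$ is small enough and $K$ is large. Since $0\le P\le2^J$ and $\log\log2^J\le K\log4$, for large $K$ we also have
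\[
\|F\|_1\theta(\|F\|_\infty)\le\frac{2\theta(2^J)}{\delta^{3/2}K}\le\varepsilon .
\]
Lemma \ref{lem:glue} now shows that the pair is separable. \qed

\appendix
\section{The Walsh system and its properties}\label{app}

For $x=\sum_{i\ge0}x_i2^{-i-1}\in[0,1)$ the Rademacher functions are $r_i(x)=(-1)^{x_i}$. For $n=\sum_i\dg_i(n)2^i$, $\dg_i(n)\in\{0,1\}$, put $w_n=\prod_ir_i^{\dg_i(n)}$. Then $w_mw_n=w_{m\oplus n}$, where $\oplus$ is digitwise addition modulo two. We write $S_\Lambda h=\sum_{k\in\Lambda}\hat h(k)w_k$ and $S_n=S_{[0,n)}$. The operator $E_j=S_{2^j}$ averages over the dyadic intervals of length $2^{-j}$, and $Mh=\sup_jE_j|h|$. The notation of Theorem \ref{thm4} is $V_j(n)=\#\{1\le i<j\colon\dg_i(n)\ne\dg_{i-1}(n)\}$.

\begin{proposition}\label{walsh}
Let $h\in L^1([0,1))$.
\begin{enumerate}
\item[1)] If $\omega$ is a block of level $j$ and $v\in\omega$, then $S_\omega h=w_vE_j(w_vh)$.
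\item[2)] We have
\[
S_nh-S_{[n]_j}h=w_n\sum_{i<j}\dg_i(n)(E_{i+1}-E_i)(w_nh),
\]
and the modulus of this function is at most $(V_j(n)+2)Mh$.
\item[3)] If $2^j$ divides $N$ and $g$ depends only on $r_0,\dots,r_{j-1}$, then $S_N(gh)=gS_Nh$.
\item[4)] If $g$ depends only on $s$ of the Rademacher functions, then $\|S_n(w_vg)\|_\infty\le(s+1)\|g\|_\infty$ for all $n$ and $v$.
\item[5)] The operator $M$ and, uniformly in $n$, the operators $S_n$ are of weak type $(1,1)$. The operator $\sup_n|S_n|$ is bounded on $L^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion 1) holds because $\omega=v\oplus[0,2^j)$, and 3) follows from it. The set $[[n]_j,n)$ is the disjoint union of the blocks $\omega_{i+1}(n)\setminus\omega_i(n)$ with $i<j$ and $\dg_i(n)=1$. This gives the formula in 2). Each run of ones telescopes to two terms, which gives the bound.

The block $\omega_{i+1}(n)\setminus\omega_i(n)$ consists of the $k$ for which the highest non-zero digit of $k\oplus n$ is at position $i$. When $k$ runs over the spectrum of $w_vg$, this position is either one of the $s$ positions on which $g$ depends, or the highest of the other positions where $v\oplus n$ has a non-zero digit. So at most $s+1$ blocks contribute to $S_n(w_vg)$, and 4) follows from 1).

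The weak type bounds in 5) can be found in \cite{SWS}. The $L^2$ bound is the theorem of Billard \cite{Bil} and Sj\"olin \cite{Sj}.
\end{proof}

\end{document}
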